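\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mre}{\hat{q}_{\mathrm{mre}}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\begin{document}

\begin{center}
{\bf On the Admissibility of the Minimum Risk Equivariant Predictive Density\\
for Location Families under Integrated $L_2$ Loss}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\sc Summary}
\end{center}
{\small
Let $X\sim p(x-\mu)$ be observed, with $\mu\in\R^d$ unknown, and let the density $q(y-\mu)$ be estimated under integrated $L_2$ loss. Kubokawa, Marchand and Strawderman showed that the minimum risk equivariant (MRE) predictive density is inadmissible for $d\ge3$ when $p$ and $q$ are scale mixtures of normals satisfying inverse moment conditions. We settle the question of admissibility for every $d$, every density $p$ and every square integrable density $q$. The MRE estimator is admissible if and only if the reciprocal of an explicit function of the characteristic functions of $p$ and $q$ fails to be integrable at the origin. In the contrary case we construct a predictive density with smaller risk at every $\mu$. Inadmissibility always holds for $d\ge3$, with no condition on shape, smoothness or moments, and also for samples of any size. For $d\le2$ the answer depends on the tails of $p$, and it is not governed by recurrence of the associated random walk. For instance, with a Student observable having $\nu$ degrees of freedom, the MRE estimator is admissible exactly when $d\le2$ and $\nu\ge d/2$. Under $L_1$ loss, the construction lowers from four to three the dimension required by the same authors for improving on the plug-in density.

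\medskip
\noindent{\it AMS 2020 subject classifications:} 62C15, 62C20, 62F10, 62F15.

\noindent{\it Keywords and phrases:} Admissibility, Blyth's method, Characteristic function, Concave loss, Dominance, Heavy tails, $L_1$ loss, $L_2$ loss, Minimum risk equivariant, Predictive density, Recurrence, Stein estimation.
}

\section{Introduction}

\subsection{The model and problem}

We work with the location model
\begin{equation}\label{model}
X|\mu\sim p(x-\mu),\qquad Y|\mu\sim q(y-\mu);\qquad x,y,\mu\in\R^d,
\end{equation}
where $X$ and $Y$ are independent and the Lebesgue densities $p$ and $q$ are known. A predictive density is a measurable rule assigning to each $x$ a probability density $\hat q(\cdot;x)$. Its integrated $L_2$ risk is
\[
R(\mu,\hat q)=E_\mu\int_{\R^d}\{q(y-\mu)-\hat q(y;X)\}^2\,dy .
\]
We suppose that $q$ is square integrable, since otherwise every square integrable estimate has infinite loss. Nothing else is assumed unless stated. With $U=X-\mu\sim p$, the minimum risk equivariant estimator is
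\begin{equation}\label{mre}
\mre(y;x)=g(y-x),\qquad g(y)=E\,q(y+U).
\end{equation}
It is the Bayes rule for the flat prior and is minimax; see Proposition 2.1 of Kubokawa, Marchand and Strawderman (2014), hereafter KMS. Our problem is to find all pairs $(p,q)$ for which it is admissible.

\subsection{Motivation and overview of findings}

KMS proved that $\mre$ is inadmissible for $d\ge3$ in the normal model, and more generally for scale mixtures of normals under inverse moment conditions (their Corollary 3.3 and Theorem 4.1; journal version in Kubokawa et al., 2015). They compare $\mre$ with densities $g(y-\hat\mu(X))$ and reduce the comparison to point estimation under a concave loss, a step which depends on the mixture structure. Our findings concern {\bf(A)} an exact criterion for admissibility, {\bf(B)} its consequences for $d\ge3$, {\bf(C)} its consequences for $d\le2$, and {\bf(D)} $L_1$ loss.

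\begin{enumerate}
\item[{\bf(A)}] Let $\varphi$ and $\varphi_q$ be the characteristic functions of $p$ and $q$, and put
\begin{equation}\label{Psi}
\Psi(\xi)=(2\pi)^{-d}\int_{\R^d}|\varphi_q(\eta)|^2\,\bigl|\varphi(\xi+\eta)-\varphi(\xi)\varphi(\eta)\bigr|^2\,d\eta .
\end{equation}
The main result, Theorem \ref{main}, states that
\[
\mre\ \hbox{ is admissible}\quad\Longleftrightarrow\quad\int_{|\xi|\le r}\frac{d\xi}{\Psi(\xi)}=\infty\ \hbox{ for all } r>0 .
\]
This has the form of the recurrence test of Chung and Fuchs (1951), and connections between admissibility and recurrence go back to Brown (1971). The closest result known to us for the present loss is that of Eaton (1992). Applied to (\ref{model}), his theory gives admissibility when the random walk with steps $U-U^*$ is recurrent, $U^*$ being an independent copy of $U$. This covers the normal model with $d\le2$, but is only a sufficient condition. For Kullback--Leibler loss, the normal model was treated by Komaki (2001), George, Liang and Xu (2006), and Brown, George and Xu (2008). For that loss and infinitely divisible models, Takanashi and McAlinn (2023, 2026) give recurrence as a necessary and sufficient condition.

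\item[{\bf(B)}] The function $\Psi$ is always bounded below by a multiple of $|\xi|^2$ near the origin. Hence $\mre$ is inadmissible for $d\ge3$ for all $p$ and $q$ (Corollary \ref{three}), and the same holds for samples (Corollary \ref{samples}). This removes all the distributional assumptions of KMS. The general location theory of Brown (1966), which extends Stein's (1956) discovery to many losses, requires moment and regularity conditions, and none is needed here. The dominating densities are given by a formula.

\item[{\bf(C)}] For $d\le2$, a finite moment of order $d/2$ for $p$ implies admissibility, and no smaller order does (Corollary \ref{moment} and Example \ref{student}). For spherically symmetric unimodal $p$, which includes every scale mixture of normals, the criterion becomes a condition on truncated second moments that does not involve $q$ (Theorem \ref{spherical}). Recurrence turns out not to be necessary under $L_2$ loss: $\mre$ is admissible for a bivariate Cauchy observable, whose random walk is transient. On the other hand, $\mre$ is inadmissible in one dimension for a Student observable with $\nu<1/2$ degrees of freedom. For moment conditions and counterexamples in low dimensional point estimation, see Stein (1959), Perng (1970), and Brown and Fox (1974).

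\item[{\bf(D)}] Under integrated $L_1$ loss, KMS (Section 5; also Kubokawa et al., 2017) improve on $q(y-X)$ by other plug-in densities for spherically symmetric models with $d\ge4$. We obtain such improvements for $d\ge3$, and without symmetry of $p$ (Corollary \ref{L1}).
\end{enumerate}

Section \ref{prelim} contains a risk identity and bounds for $\Psi$. Section \ref{inad} constructs the dominating densities, and Section \ref{adm} completes the proof of the criterion. Sections \ref{low} and \ref{L1section} deal with {\bf(C)} and {\bf(D)}.

\section{Definitions and preliminary results}\label{prelim}

\subsection{Notation and a risk identity}

The Euclidean norm is $|\cdot|$, while $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to the real Hilbert space $H=L^2(\R^d)$. On the complexification of a real Hilbert space, $\langle\cdot,\cdot\rangle$ is extended bilinearly, so that $\langle\bar k,k\rangle=\|k\|^2$. Fourier transforms are written $\tilde f(\xi)=\int e^{-i\xi\cdot x}f(x)\,dx$. Plancherel's identity applies, coordinate by coordinate, to functions with values in a separable Hilbert space. We write $A\asymp B$ when $A/B$ lies between two positive constants.

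\begin{definition}
For $u,\xi\in\R^d$, let
\[
Z(u)=q(\cdot+u)-g\in H,\qquad K(\xi)=E\bigl[e^{i\xi\cdot U}Z(U)\bigr],\qquad\Psi(\xi)=\|K(\xi)\|^2 .
\]
\end{definition}

\noindent We have $EZ(U)=0$, $\|g\|\le\|q\|$ and $\|Z(u)\|\le2\|q\|$. Also $K(-\xi)=\overline{K(\xi)}$, so $\Psi$ is even, and it is continuous. The Fourier transform of $K(\xi)$ at $\eta$ is $\tilde q(\eta)\{\varphi(\xi+\eta)-\varphi(\xi)\varphi(\eta)\}$, so this definition agrees with (\ref{Psi}).

Any estimator with values in $H$, whether or not a density, can be written as
\begin{equation}\label{form}
\hat q_\gamma(y;x)=\bigl(g+\gamma(x)\bigr)(y-x)
\end{equation}
for a measurable map $\gamma:\R^d\to H$. The choice $\gamma=0$ gives $\mre$.

\begin{lemma}\label{risk}
The loss of $\hat q_\gamma$ at $X=\mu+U$ is $\|Z(U)-\gamma(\mu+U)\|^2$. The risk at $\mu$ is finite if and only if $E\|\gamma(\mu+U)\|^2<\infty$, and then
\[
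R(\mu,\hat q_\gamma)-R(\mu,\mre)=E\|\gamma(\mu+U)\|^2-2E\langle\gamma(\mu+U),Z(U)\rangle .
\]
\end{lemma}
\pf Substitute $y=X+v$ in the loss, expand the square, and use the boundedness of $Z$. \qed

\subsection{Bounds for $\Psi$}

\begin{lemma}\label{bounds}
\begin{enumerate}
\item[{\bf(a)}] There exist $c,r_0>0$, depending on $p$ and $q$, such that
\[
\Psi(\xi)\ge c\,\bigl(|\xi|^2+|1-\varphi(\xi)|^2\bigr)\qquad\hbox{for }|\xi|\le r_0 .
\]
\item[{\bf(b)}] For all $\xi$, we have $\Psi(\xi)^{1/2}\le2\|q\|\,E|e^{i\xi\cdot U}-1|$, as well as
\[
\Psi(\xi)^{1/2}\le\|q\|\bigl(|\xi|+|1-\varphi(\xi)|\bigr)+\Bigl(\int_{|u|>1}|e^{i\xi\cdot u}-1|^2\,p(u)^2\,du\Bigr)^{1/2}.
\]
\end{enumerate}
\end{lemma}
\pf {\bf(a)} Choose $b>0$ with $|\tilde q(\eta)|\ge1/2$ for $|\eta|\le b$. Let $\mathcal K$ be the class of real Schwartz functions whose Fourier transform is supported in this ball. Given $\kappa\in\mathcal K$, define $h\in H$ by $\tilde h(-\eta)=\tilde\kappa(\eta)/\tilde q(\eta)$ on the ball and $\tilde h=0$ elsewhere. Parseval's identity gives $\langle q(\cdot+u),h\rangle=\kappa(u)$. Hence $\langle Z(u),h\rangle=\kappa(u)-E\kappa(U)$, and
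\begin{equation}\label{test}
\bigl|E[\kappa(U)e^{i\xi\cdot U}]-\varphi(\xi)\,E\kappa(U)\bigr|=|\langle K(\xi),h\rangle|\le\|h\|\,\Psi(\xi)^{1/2}.
\end{equation}

Let $\kappa_0\in\mathcal K$ be the square of a nonzero real Schwartz function whose transform is supported in $|\eta|\le b/2$. Being real analytic, $\kappa_0$ is positive almost everywhere, and we normalize it so that $E\kappa_0(U)=1$. Then $\kappa_0p$ is a Lebesgue density with moments of all orders. Let $a$ be its mean and $\Sigma$ its covariance matrix, which is nonsingular.

The functions $\kappa_j(u)=(u_j-a_j)\kappa_0(u)$, $1\le j\le d$, belong to $\mathcal K$ and satisfy $E\kappa_j(U)=0$. The vector with coordinates $E[\kappa_j(U)e^{i\xi\cdot U}]$ equals $i\Sigma\xi+O(|\xi|^2)$. By (\ref{test}), $|\xi|=O(\Psi(\xi)^{1/2})$ as $\xi\to0$. Finally, $E[\kappa_0(U)e^{i\xi\cdot U}]=1+O(|\xi|)$, so (\ref{test}) with $\kappa=\kappa_0$ gives $|1-\varphi(\xi)|=O(|\xi|+\Psi(\xi)^{1/2})=O(\Psi(\xi)^{1/2})$.

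\smallskip
\noindent{\bf(b)} Since $EZ(U)=0$,
\[
K(\xi)=E\bigl[(e^{i\xi\cdot U}-1)Z(U)\bigr]=E\bigl[(e^{i\xi\cdot U}-1)\,q(\cdot+U)\bigr]+(1-\varphi(\xi))\,g .
\]
The first expression gives the first bound. In the second, the event $|U|\le1$ contributes at most $|\xi|\,\|q\|$ in norm. The event $|U|>1$ contributes a convolution with $q$, to which Young's inequality applies with $\int q=1$. \qed

\section{Inadmissibility of the MRE estimator and dominating estimators}\label{inad}

\subsection{A general construction}

By Lemma \ref{risk}, we need a map $\gamma$ for which the linear term exceeds the quadratic term at every $\mu$. We first make the linear term equal to a probability density, by Fourier inversion. We then average over translates, with a weight chosen to absorb the quadratic term. The weight is a geometric series of iterates, a device familiar from Rubio de Francia (1984). We state the result for a general Hilbert space, so that it can be used again in Section \ref{L1section}.

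\begin{lemma}\label{construct}
Let $U$ be a random vector in $\R^d$, and let $Z$ be a measurable map from $\R^d$ to a real separable Hilbert space $\mathcal H$, with $E\|Z(U)\|<\infty$. Put $K(\xi)=E[e^{i\xi\cdot U}Z(U)]$, and suppose that $\int_{|\xi|\le r}\|K(\xi)\|^{-2}d\xi<\infty$ for some $r>0$. Let $\rho$ be an even Schwartz probability density with $\tilde\rho$ supported in $|\xi|\le r$, and let $\lambda$ be the probability density proportional to $e^{-|x|}$. Define
\begin{gather}
\gamma_0(x)=(2\pi)^{-d}\int_{|\xi|\le r}e^{i\xi\cdot x}\,\tilde\rho(\xi)\,\frac{K(-\xi)}{\|K(\xi)\|^2}\,d\xi,\qquad
I=\int\|\gamma_0(x)\|^2dx,\nonumber\\
w(\mu)=\frac1I\,E\|\gamma_0(\mu+U)\|^2,\qquad
s=\sum_{k\ge0}2^{-k-1}\,\lambda*w^{*k},\qquad
\beta=\int e^{-|y|}\rho(y)\,dy,\nonumber\\
\gamma=\frac{\beta}{4I}\;s*\gamma_0 ,\label{gamma}
\end{gather}
where $\lambda*w^{*0}=\lambda$. Then $0<I<\infty$, $s$ is a strictly positive probability density, and $\gamma:\R^d\to\mathcal H$ is bounded and continuous. For every $\mu$,
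\begin{equation}\label{two}
E\langle\gamma(\mu+U),Z(U)\rangle\ge\frac{\beta^2}{4I}\,s(\mu),\qquad
E\|\gamma(\mu+U)\|^2\le\frac{\beta^2}{8I}\,s(\mu).
\end{equation}
\end{lemma}
\pf A suitable $\rho$ is the normalized square of a nonzero real even Schwartz function whose transform is supported in $|\xi|\le r/2$. The integrand defining $\gamma_0$ has norm $|\tilde\rho|/\|K\|$, which is square integrable on the ball, hence integrable. Replacing $\xi$ by $-\xi$ conjugates the integrand. Thus $\gamma_0$ takes values in $\mathcal H$ and is bounded and continuous, and
\[
I=(2\pi)^{-d}\int_{|\xi|\le r}\frac{\tilde\rho(\xi)^2}{\|K(\xi)\|^{2}}\,d\xi\in(0,\infty).
\]
It follows that $w$ and $s$ are probability densities, that $s\ge\lambda/2>0$, and that $\gamma$ is bounded and continuous. Since $\langle K(-\xi),K(\xi)\rangle=\|K(\xi)\|^2$, Fubini's theorem gives
\begin{equation}\label{linear}
E\langle\gamma_0(\mu+U),Z(U)\rangle=(2\pi)^{-d}\int e^{i\xi\cdot\mu}\,\tilde\rho(\xi)\,d\xi=\rho(\mu).
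\end{equation}

The inequality $\lambda(x-y)\ge e^{-|y|}\lambda(x)$ is preserved under convolution with a probability measure, so it holds for $s$. Integrating it against $\rho$, and then shifting the index in the series for $s$, we obtain the pointwise bounds
\[
s*\rho\ge\beta s,\qquad s*w=2s-\lambda\le2s .
\]
By (\ref{linear}), $E\langle(s*\gamma_0)(\mu+U),Z(U)\rangle=(s*\rho)(\mu)\ge\beta s(\mu)$. By Jensen's inequality, $\|s*\gamma_0\|^2\le s*\|\gamma_0\|^2$, so that
\[
E\|(s*\gamma_0)(\mu+U)\|^2\le I\,(s*w)(\mu)\le2I\,s(\mu).
\]
Inserting the factor $\beta/(4I)$ gives (\ref{two}). \qed

\subsection{Dominating predictive densities}

The function $g+\gamma(x)$ need not be a density, so we adjust it in two steps. Let $\mathcal C=\{f\in H:f\ge0,\ \int f\le1\}$. This set is convex, and it is closed by Fatou's lemma. Let $f_x$ be the point of $\mathcal C$ nearest to $g+\gamma(x)$, and let $\omega_x=\int f_x$. If $\gamma(x)\ne0$, let $h_x$ be the uniform density, on a cube centred at $0$, whose height is $\|\gamma(x)\|^2/3$. If $\gamma(x)=0$, then $f_x=g$ and $\omega_x=1$, and we set $h_x=0$. Define
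\begin{equation}\label{qstar}
\hat q_*(y;x)=f_x(y-x)+(1-\omega_x)\,h_x(y-x).
\end{equation}

\begin{theorem}\label{inadmissible}
Suppose that $\int_{|\xi|\le r}d\xi/\Psi(\xi)<\infty$ for some $r>0$, and let $\gamma$ be given by (\ref{gamma}). Then $\hat q_*$ is a predictive density, and
\[
R(\mu,\hat q_*)\le R(\mu,\mre)-\frac{\beta^2}{4I}\,s(\mu)<R(\mu,\mre)\qquad\hbox{for all }\mu\in\R^d .
\]
In particular, $\hat q_*$ is minimax and $\mre$ is inadmissible.
\end{theorem}
\pf For each $x$, (\ref{qstar}) is nonnegative and integrates to one. The rule is measurable: $x\mapsto f_x$ is continuous in $H$, $\omega_x=\sup_k\int_{|y|\le k}f_x$, and $x\mapsto h_x$ is continuous where $\gamma\ne0$.

Write $q_u=q(\cdot+u)$, which lies in $\mathcal C$. Projection onto $\mathcal C$ does not increase the distance to $q_u$. Moreover $\langle q_u,h_x\rangle\ge0$, while $\langle f_x,h_x\rangle$ and $\|h_x\|^2$ are at most $\|\gamma(x)\|^2/3$. Therefore
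\begin{align*}
\|q_u-f_x-(1-\omega_x)h_x\|^2&\le\|q_u-f_x\|^2+2\langle f_x,h_x\rangle+\|h_x\|^2\\
&\le\|Z(u)-\gamma(x)\|^2+\|\gamma(x)\|^2 .
\end{align*}
Take $u=U$ and $x=\mu+U$. Lemma \ref{risk} and (\ref{two}) give
\[
R(\mu,\hat q_*)-R(\mu,\mre)\le2E\|\gamma(\mu+U)\|^2-2E\langle\gamma(\mu+U),Z(U)\rangle\le-\frac{\beta^2}{4I}\,s(\mu).\qquad\qed
\]

\begin{corollary}\label{three}
For $d\ge3$, every density $p$ and every square integrable density $q$, the estimator $\mre$ is inadmissible and is dominated by $\hat q_*$.
\end{corollary}
\pf By Lemma \ref{bounds}{\bf(a)}, $1/\Psi(\xi)\le c^{-1}|\xi|^{-2}$ for $|\xi|\le r_0$. \qed

\begin{corollary}\label{samples}
Let $d\ge3$, and let $X_1,\dots,X_n\in\R^d$ be observed, where $(X_1-\mu,\dots,X_n-\mu)$ has a known joint Lebesgue density. Then the flat prior Bayes estimator of a square integrable density $q(y-\mu)$ is inadmissible under integrated $L_2$ loss.
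\end{corollary}
\pf The statistic $T=(X_2-X_1,\dots,X_n-X_1)$ is ancillary. Given $T=t$, the observable $X_1$ follows (\ref{model}) with a density $p_t$, and the flat prior Bayes estimator is (\ref{mre}) computed from $p_t$. The corresponding function $\Psi_t(\xi)$ is measurable in $t$ and continuous in $\xi$. By Lemma \ref{bounds}{\bf(a)}, there is an integer $k$ for which the measurable set
\[
\mathcal T=\{t:\ \Psi_t(\xi)\ge|\xi|^2/k\ \hbox{ for all }|\xi|\le1/k\}
\]
has positive probability. For $t\in\mathcal T$, apply (\ref{gamma}) and (\ref{qstar}) with $r=1/k$ and one fixed $\rho$. These formulas are jointly measurable in $(x,t)$. For $t\notin\mathcal T$, retain the flat prior Bayes estimator. At each $\mu$, the conditional risk is strictly reduced on $\mathcal T$ and unchanged elsewhere. \qed

\section{A necessary and sufficient condition for admissibility}\label{adm}

\subsection{Bounds for Bayes risk differences}

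For the converse of Theorem \ref{inadmissible} we use the method of Blyth (1951). Given a bounded integrable function $\pi\ge0$, put
\[
m(x)=E\,\pi(x-U),\qquad N(x)=E[\pi(x-U)Z(U)],\qquad B(\pi)=\int\frac{\|N(x)\|^2}{m(x)}\,dx ,
\]
with $0/0=0$. Note that $\|N\|\le2\|q\|\,m$. The quantity $B(\pi)$ is the excess of the integrated risk of $\mre$ over that of the Bayes rule for $\pi$.

\begin{lemma}\label{blyth}
If $R(\mu,\hat q_\gamma)\le R(\mu,\mre)$ for all $\mu$, then $\int\|\gamma(x)\|^2m(x)\,dx\le4B(\pi)$.
\end{lemma}
\pf By Lemma \ref{risk},
\begin{equation}\label{dom}
E\|\gamma(\mu+U)\|^2\le2E\langle\gamma(\mu+U),Z(U)\rangle\qquad\hbox{for all }\mu ,
\end{equation}
with both sides finite. The Cauchy--Schwarz inequality then bounds the left side by $16\|q\|^2$. Hence $J=\int\|\gamma\|^2m$ is finite, and we may integrate (\ref{dom}) against $\pi$ and apply Fubini's theorem. This gives $J\le2\int\langle\gamma(x),N(x)\rangle\,dx\le2J^{1/2}B(\pi)^{1/2}$. \qed

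\medskip
The customary choice of prior is a square, $\pi=f^2$ (Stein, 1959; Brown, 1971; Eaton, 1992). Eaton bounds the Bayes risk difference by the Dirichlet form of the random walk, which has symbol $1-|\varphi|^2$. With heavy tails this symbol can be much larger than $\Psi$. To reach $\Psi$, we take for $\pi$ the mean square of a random function with expectation $f$, built from the path of a random walk.

\begin{lemma}\label{prior}
Let $c$ and $r_0$ be as in Lemma \ref{bounds}. Let $f$ be the inverse Fourier transform of a bounded, real, even function $\tilde f$ supported in $|\xi|\le r_0$, and put
\[
D(f)=(2\pi)^{-d}\int\Psi(\xi)\,\tilde f(\xi)^2\,d\xi .
\]
Then there is a bounded integrable function $\pi\ge f^2$ such that
\[
B(\pi)\le\bigl(24\,c^{-1/2}\|q\|+4\bigr)^2\,D(f).
\]
\end{lemma}
\pf {\it Step 1: a random multiplier.} Let $U,U_1,U_2,\dots$ be independent with density $p$, and let $S_0=0$ and $S_k=U_1+\dots+U_k$. For $\xi\ne0$ we have $\theta(\xi):=|1-\varphi(\xi)|>0$, because $U$ has a density. Put $\tau=\tau(\xi)=1/(1+\theta(\xi))\in(0,1)$ and
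\[
M(\xi)=\bigl(1-\tau\varphi(-\xi)\bigr)\sum_{k\ge0}\tau^k\,e^{-i\xi\cdot S_k}.
\]
Define $M^*$ in the same way from $U_2,U_3,\dots$. Then $M^*$ is distributed as $M$, is independent of $U_1$, and satisfies
\[
M(\xi)=1-\tau\varphi(-\xi)+\tau\,e^{-i\xi\cdot U_1}M^*(\xi).
\]
Since $\tau\theta=1-\tau$, we have $|1-\tau\varphi(-\xi)|\le(1-\tau)+\tau\theta=2(1-\tau)$. Consequently
\begin{equation}\label{M}
EM(\xi)=1,\qquad|M(\xi)|\le2,\qquad\bigl|M(\xi)-e^{-i\xi\cdot U_1}M^*(\xi)\bigr|\le4(1-\tau)\le4\theta(\xi).
\end{equation}

\noindent{\it Step 2: the prior.} Let $F$ and $F^*$ be the inverse Fourier transforms of $M\tilde f$ and $M^*\tilde f$. They are real, since $M(-\xi)=\overline{M(\xi)}$, and they are bounded by a nonrandom constant. Set
\[
\pi(x)=E\,F(x)^2 .
\]
By (\ref{M}), $EF(x)=f(x)$, so $\pi\ge f^2$. By Plancherel's identity, $\int\pi\le4\int f^2<\infty$. As $(F,U)$ and $(F^*,U_1)$ have the same law,
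\[
m(x)=E\,F(x-U)^2=E\,F^*(x-U_1)^2,\qquad N(x)=E\bigl[F(x-U)^2Z(U)\bigr].
\]

\noindent{\it Step 3: quadratic estimates.} Let
\[
G(x)=E[F(x-U)\mid F],\qquad A(x)=E[F(x-U)Z(U)\mid F],\qquad v(x)=E\,G(x)^2\le m(x).
\]
The Fourier transforms of $G$ and $A$ are $\varphi(-\xi)M(\xi)\tilde f(\xi)$ and $K(-\xi)M(\xi)\tilde f(\xi)$. Put $D_1=(2\pi)^{-d}\int\theta^2\tilde f^2$, so that $D_1\le D(f)/c$ by Lemma \ref{bounds}{\bf(a)}. Plancherel's identity and (\ref{M}) give
\begin{gather}
\int E\{F(x)-F^*(x-U_1)\}^2dx\le16D_1,\qquad\int E\{F(x)-G(x)\}^2dx\le4D_1,\label{P1}\\
\int E\|A(x)\|^2dx\le4D(f).\label{P2}
\end{gather}
The numbers $m(x)^{1/2}$, $\pi(x)^{1/2}$ and $v(x)^{1/2}$ are the $L^2$ norms of the random variables $F^*(x-U_1)$, $F(x)$ and $G(x)$. The triangle inequality and (\ref{P1}) therefore yield
\begin{equation}\label{P3}
\Bigl(\int(m^{1/2}-v^{1/2})^2\Bigr)^{1/2}\le\Bigl(\int(m^{1/2}-\pi^{1/2})^2\Bigr)^{1/2}+\Bigl(\int(\pi^{1/2}-v^{1/2})^2\Bigr)^{1/2}\le6D_1^{1/2}.
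\end{equation}

\noindent{\it Step 4: conclusion.} Write $F(x-U)^2=\{F(x-U)-G(x)\}^2+2G(x)F(x-U)-G(x)^2$. By independence, $E[G(x)^2Z(U)]=0$, whence
\[
N(x)=E\bigl[\{F(x-U)-G(x)\}^2Z(U)\bigr]+2E[G(x)A(x)].
\]
Here $E\{F(x-U)-G(x)\}^2=m(x)-v(x)$, and $m-v\le2m^{1/2}(m^{1/2}-v^{1/2})$. Using $\|Z\|\le2\|q\|$ for the first term, and the Cauchy--Schwarz inequality with $v\le m$ for the second, we find
\[
\|N(x)\|\le m(x)^{1/2}\Bigl\{4\|q\|\bigl(m(x)^{1/2}-v(x)^{1/2}\bigr)+2\bigl(E\|A(x)\|^2\bigr)^{1/2}\Bigr\}.
\]
By (\ref{P2}) and (\ref{P3}), $B(\pi)^{1/2}\le24\|q\|D_1^{1/2}+4D(f)^{1/2}$, which proves the lemma. \qed

\subsection{The criterion}

\begin{theorem}\label{main}
In model (\ref{model}), let $d\ge1$, let $p$ be any density, and let $q$ be any square integrable density. Under integrated $L_2$ loss, $\mre$ is admissible if and only if
\begin{equation}\label{criterion}
\int_{|\xi|\le r}\frac{d\xi}{\Psi(\xi)}=\infty\qquad\hbox{for every }r>0 .
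\end{equation}
When (\ref{criterion}) holds, $\mre$ is admissible even among all estimators with values in $L^2(\R^d)$. When it fails, the predictive density (\ref{qstar}) has strictly smaller risk at every $\mu$.
\end{theorem}
\pf The last assertion is Theorem \ref{inadmissible}. Assume (\ref{criterion}), and let $r_n=r_0/n$. By monotone convergence there is $\epsilon_n>0$ such that
\[
c_n=\int_{|\xi|\le r_n}\frac{d\xi}{\Psi(\xi)+\epsilon_n}\ge n .
\]
Define
\[
f_n(x)=\frac1{c_n}\int_{|\xi|\le r_n}\frac{e^{i\xi\cdot x}}{\Psi(\xi)+\epsilon_n}\,d\xi .
\]
Then $|f_n(x)-1|\le r_n|x|$, and
\[
D(f_n)=\frac{(2\pi)^d}{c_n^2}\int_{|\xi|\le r_n}\frac{\Psi(\xi)\,d\xi}{(\Psi(\xi)+\epsilon_n)^2}\le\frac{(2\pi)^d}{n}.
\]
Lemma \ref{prior} provides $\pi_n\ge f_n^2$ with $B(\pi_n)\to0$. The marginals satisfy $m_n(x)\ge E f_n(x-U)^2$, so $\liminf_n m_n(x)\ge1$ for every $x$ by Fatou's lemma.

Suppose that an estimator has risk at most that of $\mre$ for all $\mu$, and write it as in (\ref{form}). Lemma \ref{blyth} and Fatou's lemma give
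\[
\int\|\gamma(x)\|^2dx\le\liminf_n\int\|\gamma(x)\|^2m_n(x)\,dx\le4\lim_nB(\pi_n)=0 .
\]
Thus $\gamma=0$ almost everywhere. Since $X$ has a Lebesgue density, the two risks coincide for every $\mu$. \qed

\section{One and two dimensions: the role of the tails}\label{low}

We begin with two consequences which require no symmetry.

\begin{corollary}\label{moment}
Let $d\le2$, and let $q$ be any square integrable density.
\begin{enumerate}
\item[{\bf(a)}] If $E|U|^{d/2}<\infty$, then $\mre$ is admissible.
\item[{\bf(b)}] If $\int_{|u|>1}|u|^2p(u)^2du<\infty$, then $\mre$ is admissible if and only if
\[
\int_{|\xi|\le1}\frac{d\xi}{|\xi|^2+|1-\varphi(\xi)|^2}=\infty .
\]
\end{enumerate}
\end{corollary}
\pf {\bf(a)} We have $|e^{it}-1|\le2|t|^{d/2}$, so Lemma \ref{bounds}{\bf(b)} gives $\Psi(\xi)=O(|\xi|^d)$, and (\ref{criterion}) holds. {\bf(b)} The two parts of Lemma \ref{bounds} give $\Psi(\xi)\asymp|\xi|^2+|1-\varphi(\xi)|^2$ near $0$. \qed

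\medskip
For spherically symmetric unimodal $p$, the criterion can be read off from the distribution of $|U|$.

\begin{theorem}\label{spherical}
Let $p(x)$ be a nonincreasing function of $|x|$, and put $\sigma(t)=E\min(|U|^2,t^2)$. For every $d\ge1$ and every square integrable density $q$, the estimator $\mre$ is admissible if and only if
\begin{equation}\label{tail}
\int_1^\infty\frac{t^{3-d}}{t^2+\sigma(t)^2}\,dt=\infty .
\end{equation}
\end{theorem}
\pf Let $\psi(\xi)=E\min(|\xi|^2|U|^2,1)=|\xi|^2\sigma(1/|\xi|)$. The density $p$ is a mixture of uniform densities on centred balls, so $U$ is distributed as $WV$, with $V$ uniform on the unit ball and $W>0$ independent of $V$. The characteristic function $\varphi_V$ is real, is less than $1$ away from the origin, and vanishes at infinity. A Taylor expansion at $0$ then shows that $1-\varphi_V(\xi)\asymp\min(|\xi|^2,1)$. Also $E\min(a^2|V|^2,1)\asymp\min(a^2,1)$ for $a>0$. Conditioning on $W$ gives $1-\varphi\asymp\psi$.

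In polar coordinates, with $t=1/|\xi|$, condition (\ref{tail}) says that $1/(|\xi|^2+\psi^2)$ is not integrable at $0$. If (\ref{tail}) fails, then (\ref{criterion}) fails by Lemma \ref{bounds}{\bf(a)}.

Conversely, suppose that $1/\Psi$ is integrable at $0$. We must show that $1/(|\xi|^2+\psi^2)$ is also. Monotonicity and $\int p=1$ imply that $p(u)\le C|u|^{-d}$. If $d\ge2$, then $\int_{|u|>1}|u|^2p^2<\infty$, so $\Psi=O(|\xi|^2+\psi^2)$ by Lemma \ref{bounds}{\bf(b)}, and we are done.

If $d=1$, then
\[
\int_{|u|>1}|e^{i\xi u}-1|^2p(u)^2\,du\le C^2\int_{\R}\min(\xi^2u^2,4)\,u^{-2}\,du=O(|\xi|),
\]
so $\Psi=O(|\xi|+\psi^2)$ near $0$. Hence $1/(|\xi|+\psi^2)$ is integrable at $0$. As $\psi$ is nondecreasing on $(0,\infty)$,
\[
\frac{\xi}{\xi+\psi(\xi)^2}\le\int_0^\xi\frac{d\eta}{\eta+\psi(\eta)^2}\longrightarrow0\qquad\hbox{as }\xi\downarrow0 .
\]
Thus $\psi^2\ge|\xi|$ near $0$. There $1/(\xi^2+\psi^2)\le2/(|\xi|+\psi^2)$, which is integrable. \qed

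\begin{example}[Student, Cauchy and stable models]\label{student}
Let $p$ be a spherical Student density with $\nu>0$ degrees of freedom, or an isotropic stable density with index $\nu\in(0,2)$. These are scale mixtures of normals with $P(|U|>t)\asymp t^{-\nu}$ for large $t$. Hence $\sigma(t)\asymp t^{2-\nu}$ if $\nu<2$, and $\sigma(t)=O(\log t)$ otherwise. The integrand in (\ref{tail}) is of order $t^{1-d}\min(1,t^{2\nu-2})$. Whatever $q$ may be, we conclude that
\[
\mre\ \hbox{ is admissible}\quad\Longleftrightarrow\quad d\le2\ \hbox{ and }\ \nu\ge d/2 .
\]
Since $U$ has moments of all orders below $\nu$, the exponent in Corollary \ref{moment}{\bf(a)} cannot be lowered.
\end{example}

\begin{remark}
In Example \ref{student}, the random walk with steps $U-U^*$ is recurrent exactly when $d\le2$ and $\nu\ge d$. For $d\le2$ and $d/2\le\nu<d$, the walk is transient and yet $\mre$ is admissible, so these cases lie beyond Eaton's (1992) condition. They include the bivariate Cauchy model, for which Takanashi and McAlinn (2023, 2026) report inadmissibility under Kullback--Leibler loss. The difference is visible in Corollary \ref{moment}{\bf(b)}, where $1-\varphi$ enters through its square.
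\end{remark}

\section{Integrated $L_1$ loss and plug-in estimators}\label{L1section}

We first apply Lemma \ref{construct} to point estimation. The reduction from a concave loss to squared error follows Brandwein and Strawderman (1980), as in KMS. Derivatives of concave functions are taken from the right.

\begin{lemma}\label{concave}
Let $d\ge3$, and let $U=X-\mu$ have any density $p$. Let $\ell$ be nondecreasing and concave on $[0,\infty)$, with $E\ell(|U|^2)<\infty$ and $0<E\ell'(|U|^2)<\infty$. Then there is a bounded continuous $\gamma:\R^d\to\R^d$ such that $X+\gamma(X)$ has strictly smaller risk than $X$ at every $\mu$ under the loss $\ell(|\hat\mu-\mu|^2)$.
\end{lemma}
\pf Let $U_\ell$ have density proportional to $\ell'(|u|^2)p(u)$. Concavity gives $t\ell'(t)\le\ell(t)-\ell(0)$, so $E|U_\ell|^2<\infty$. It also gives $\ell(t_1)-\ell(t)\le\ell'(t)(t_1-t)$ for $t>0$ and $t_1\ge0$. The risk of $X+\gamma(X)$ minus that of $X$ is therefore at most
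\begin{equation}\label{tangent}
E\ell'(|U|^2)\cdot E\bigl\{|\gamma(\mu+U_\ell)|^2+2\,\gamma(\mu+U_\ell)\cdot U_\ell\bigr\}.
\end{equation}
If $EU_\ell\ne0$, the constant $\gamma=-EU_\ell$ makes (\ref{tangent}) negative. Otherwise, apply Lemma \ref{construct} to $U_\ell$, with $\mathcal H=\R^d$ and $Z(u)=-u$. Here $K(\xi)=-i\Sigma\xi+o(|\xi|)$, where $\Sigma$ is the nonsingular covariance matrix of $U_\ell$. Since $d\ge3$, $|K|^{-2}$ is integrable at $0$, and (\ref{two}) shows that (\ref{tangent}) is negative for every $\mu$. \qed

\medskip
Now let $q(y)$ be a nonincreasing function of $|y|$, not necessarily square integrable, and let $Q$ be its univariate marginal distribution function. Lemma 5.1 of KMS states that
\begin{equation}\label{L1identity}
\int_{\R^d}|q(y-\mu_1)-q(y-\mu_2)|\,dy=4\,Q\bigl(|\mu_1-\mu_2|/2\bigr)-2 .
\end{equation}

\begin{corollary}\label{L1}
Let $d\ge3$, let $q$ be as above, and let $p$ be any density such that
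\begin{equation}\label{L1cond}
0<E\bigl[\,Q'(|U|/2)/|U|\,\bigr]<\infty .
\end{equation}
Then some plug-in density $q(y-X-\gamma(X))$ has strictly smaller integrated $L_1$ risk than $q(y-X)$ at every $\mu$.
\end{corollary}
\pf The function $Q$ is nondecreasing and concave on $[0,\infty)$. Hence $\ell(t)=4Q(\sqrt t/2)-2$ is bounded, nondecreasing and concave, with $\ell'(t)=Q'(\sqrt t/2)/\sqrt t$. Combine (\ref{L1identity}) with Lemma \ref{concave}. \qed

\begin{remark}
Condition (\ref{L1cond}) is the requirement $0<E\ell'(|U|^2)<\infty$ which KMS impose for $d\ge4$ (their Theorem 5.1 and Corollary 5.2). It holds, for example, when $p$ and $q$ are bounded and $q$ is everywhere positive. In particular, it holds for all normal and Student models with $d=3$.
\end{remark}

\section{Concluding Remarks}

Theorem \ref{main} decides the admissibility of the MRE predictive density under integrated $L_2$ loss for every model of the form (\ref{model}) with square integrable $q$. In three or more dimensions the estimator can always be improved. In one and two dimensions the answer depends on the tails of the observable, and the critical tail index is $d/2$.

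Some related questions are not answered here. The dominating densities (\ref{qstar}) were designed for generality: we have not optimized their gain in risk, and we do not claim that they are admissible or Bayes. For samples which do not reduce to (\ref{model}), we have treated only $d\ge3$. Under $L_1$ loss we have considered only plug-in improvements, and have not given a necessary and sufficient condition.

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Blyth, C.R. (1951). On minimax statistical decision procedures and their admissibility. {\it Ann. Math. Statist.}, {\bf 22}, 22--42.

Brandwein, A.C. and Strawderman, W.E. (1980). Minimax estimation of location parameters for spherically symmetric distributions with concave loss. {\it Ann. Statist.}, {\bf 8}, 279--284.

Brown, L.D. (1966). On the admissibility of invariant estimators of one or more location parameters. {\it Ann. Math. Statist.}, {\bf 37}, 1087--1136.

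Brown, L.D. (1971). Admissible estimators, recurrent diffusions, and insoluble boundary value problems. {\it Ann. Math. Statist.}, {\bf 42}, 855--903.

Brown, L.D. and Fox, M. (1974). Admissibility of procedures in two-dimensional location parameter problems. {\it Ann. Statist.}, {\bf 2}, 248--266.

Brown, L.D., George, E.I. and Xu, X. (2008). Admissible predictive density estimation. {\it Ann. Statist.}, {\bf 36}, 1156--1170.

Chung, K.L. and Fuchs, W.H.J. (1951). On the distribution of values of sums of random variables. {\it Mem. Amer. Math. Soc.}, {\bf 6}.

Eaton, M.L. (1992). A statistical diptych: admissible inferences--recurrence of symmetric Markov chains. {\it Ann. Statist.}, {\bf 20}, 1147--1179.

George, E.I., Liang, F. and Xu, X. (2006). Improved minimax predictive densities under Kullback--Leibler loss. {\it Ann. Statist.}, {\bf 34}, 78--91.

Komaki, F. (2001). A shrinkage predictive distribution for multivariate normal observables. {\it Biometrika}, {\bf 88}, 859--864.

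Kubokawa, T., Marchand, \'E. and Strawderman, W.E. (2014). On predictive density estimation for location families under integrated $L_2$ and $L_1$ losses. arXiv:1408.5297.

Kubokawa, T., Marchand, \'E. and Strawderman, W.E. (2015). On predictive density estimation for location families under integrated squared error loss. {\it J. Multivariate Anal.}, {\bf 142}, 57--74.

Kubokawa, T., Marchand, \'E. and Strawderman, W.E. (2017). On predictive density estimation for location families under integrated absolute error loss. {\it Bernoulli}, {\bf 23}, 3197--3212.

Perng, S.K. (1970). Inadmissibility of various ``good'' statistical procedures which are translation invariant. {\it Ann. Math. Statist.}, {\bf 41}, 1311--1321.

Rubio de Francia, J.L. (1984). Factorization theory and $A_p$ weights. {\it Amer. J. Math.}, {\bf 106}, 533--547.

Stein, C. (1956). Inadmissibility of the usual estimator for the mean of a multivariate normal distribution. {\it Proc. Third Berkeley Symp. Math. Statist. Probab.}, {\bf 1}, 197--206.

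Stein, C. (1959). The admissibility of Pitman's estimator of a single location parameter. {\it Ann. Math. Statist.}, {\bf 30}, 970--979.

Takanashi, K. and McAlinn, K. (2023). Inadmissibility and transience. arXiv:2310.17891.

Takanashi, K. and McAlinn, K. (2026). An entropy-energy identity for predictive Kullback--Leibler regret in infinitely divisible location models. arXiv:2605.27253.

\endgroup
\end{document}
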